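\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\Law}{\mathrm{Law}}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\step}[1]{\medskip\noindent\textit{#1.}}

\title[Coulomb gases under exact constraints]{Coulomb gases under exact constraints:\\ equivalence of ensembles in total variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a Coulomb gas of $n$ particles in dimension $d\ge2$, conditioned on the value of finitely many linear statistics. We first prove a large deviations principle for the conditioned empirical measure, which covers conditioning on an exact value. We then show that, for smooth data and a connected equilibrium measure, conditioning is equivalent to tilting the confinement in a much stronger sense. The two operations give asymptotically the same law, in total variation, to $o(n)$ labelled particles together with the whole configuration in a shrinking window. We also find the exact asymptotics of the density of the statistics. These results hold for all values of the constraint outside a set whose Lebesgue measure tends to zero, and a solvable example shows that exceptional values exist. The proof matches a Cram\'er--Rao bound with the second derivative of the free energy. It also gives a central limit theorem for most tilts, in every dimension and with no assumption on phase transitions.
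\end{abstract}

\maketitle

\section{Introduction}

We set up the model, recall what is known about conditioning it, and then describe our results. Fix $d\ge2$. Let $g(x)=-\log|x|$ if $d=2$ and $g(x)=|x|^{2-d}/(d-2)$ if $d\ge3$, so that $-\Delta g=c_d\delta_0$ with $c_d$ the area of the unit sphere. The Coulomb gas with confinement $V$ is the probability measure on $(\R^d)^n$ given by
\[
P_n(\dd x)\propto e^{-\beta_nH_n(x)}\dd x,\qquad
H_n=\frac1n\sum_iV(x_i)+\frac1{n^2}\sum_{i\ne j}g(x_i-x_j).
\]
We only ask that $\beta_n/n\to\infty$. This includes the usual fixed temperature scaling $\beta_n\asymp n^{1+2/d}$, as well as arbitrarily low temperatures. The empirical measure $\mu_n=\frac1n\sum_i\delta_{x_i}$ concentrates \cite{CGZ,DLR} on the minimizer $\mu_\star$ of
\[
\cE(\mu)=\iint\Big(g(x-y)+\frac{V(x)+V(y)}2\Big)\mu(\dd x)\mu(\dd y).
\]
We condition on the vector of linear statistics $\xi_n=\mu_n(\varphi)$, where $\varphi:\R^d\to\R^m$. The following assumption is in force throughout.

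\begin{assumption}[Growth]\label{as:growth}
The functions $V\ge1$ and $\varphi$ are continuous. At infinity, $\log|x|=o(V)$ and $|\varphi|=o(V)$. No function $v\cdot\varphi$ with $v\ne0$ is constant.
\end{assumption}

For $\alpha\in\R^m$, the \emph{tilted gas} $P_n^\alpha$ is the Coulomb gas with confinement $V_\alpha=V+\alpha\cdot\varphi$. We write $\cE_\alpha$ for its energy and $\mu_\alpha$ for its equilibrium measure.

Chafa\"i, Ferr\'e and Stoltz proved that conditioning acts on the empirical measure as a tilt. If $m=1$, $\varphi$ is Lipschitz and $V$ grows at least like $|x|^q$ with $q>1$, then $\mu_n$ conditioned on $\xi_n\le c$ converges to some $\mu_\alpha$ \cite[Theorem~3.7 and Corollary~3.8]{CFS}. They treat the exact constraint $\xi_n=c$ for quadratic $V$ and linear $\varphi$, by means of a factorization \cite[Theorem~2.1]{CFS}. They leave aside the large deviations of the conditioned gas.

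For independent particles much more is known. The conditioned and tilted laws of $o(n)$ particles are close in total variation \cite{DF,DZ}, and the probability of the constraint is known up to a factor $1+o(1)$ \cite{BR}. These results rest on local limit theorems. For planar Coulomb gases with $\beta_n\asymp n^2$, the central limit theorem is proved in \cite{RV,AHM,LS,BBNY}, and a local version on polynomially small intervals in \cite{LZ}. For log-gases on the line, convergence in total variation is proved in \cite{AHMP}. For $d\ge3$ the central limit theorem is, to our knowledge, available only under an assumption of absence of phase transition \cite{Ser23}; see \cite{BLS} for a recent account.

Our purpose is to obtain the strong form of the conditioning principle for Coulomb gases, in all dimensions and for all $\beta_n\gg n$. Section~\ref{sec:macro} extends the convergence theorem of \cite{CFS} to exact, vector valued and non-Lipschitz constraints, with a large deviations principle. Section~\ref{sec:strong} contains the main result, Theorem~\ref{th:main}, which gives the equivalence in total variation and the exact asymptotics for most values of the constraint. Section~\ref{sec:example} shows that the principle can fail at a particular value. The proofs are in the appendices.

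The method is as follows. Moving all the particles along a vector field gives a Cram\'er--Rao lower bound on the variance of $\xi_n$. The variance is also a second derivative of the free energy, so its \emph{average over the tilt} is known from large deviations alone. The two quantities coincide. Hence the lower bound is saturated for most tilts, and $\xi_n$ is then close to the score of the displacement. This forces $\xi_n$ to be Gaussian, and to be independent of whatever the displacement leaves fixed.

Several ingredients are classical. Variance bounds by displacement go back to Mermin \cite{Mer}, and changes of variables are central in \cite{Joh,LS}. Averaging over a perturbation is familiar from spin glasses \cite{GG}. Stein's method was applied to log-gases in \cite{LLW,AHMP}. Our treatment of the response of $\mu_\alpha$ is in the spirit of Mignot \cite{Mig}; see \cite{SS} for regular droplets.

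\subsection*{Notation}
Let $\cC$ be the interior of the convex hull of $\varphi(\R^d)$. Expectations and laws under $P_n^\alpha$ are written $\E^\alpha$ and $\Law^\alpha$, with no superscript when $\alpha=0$. For a signed measure, $\|\cdot\|$ is the total variation norm. The Lebesgue measure of a set $A$ is $|A|$. The letters $M$ and $a$ denote positive constants independent of $n$. We set
\[
e(\alpha)=\cE_\alpha(\mu_\alpha),\quad b(\alpha)=\mu_\alpha(\varphi),\quad
b_n(\alpha)=\E^\alpha\xi_n,\quad \Gamma_n(\alpha)=\beta_n\mathrm{Cov}^\alpha(\xi_n)=-\mathrm Db_n(\alpha).
\]
Fix a continuous $W\ge1+|\varphi|$ with $W=o(V)$. Let $\cP_W$ be the space of probability measures with $\mu(W)<\infty$, with the topology of weak convergence together with convergence of $\mu(W)$. The sets $\{\mu(V)\le M\}$ are compact in $\cP_W$.

We use the following facts from potential theory \cite[Chapter~2]{Ser15}, \cite{CGZ}. The energy $\cE_\alpha$ is lower semicontinuous, has compact level sets in $\cP_W$, and is strictly convex where finite. Its minimizer $\mu_\alpha$ has compact support. If $V_\alpha$ is $C^2$, then $\mu_\alpha$ has a bounded density, and for a suitable constant
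\begin{equation}\label{eq:EL}
\zeta_\alpha:=2g*\mu_\alpha+V_\alpha-\mathrm{const}\ \text{ is nonnegative and vanishes on }\operatorname{supp}\mu_\alpha .
\end{equation}

\section{From conditioning to tilting: the empirical measure}\label{sec:macro}

Conditioning on an exact value requires a density. We use the classical condition for local limit theorems.

\begin{assumption}[Bounded density]\label{as:G}
Let $\rho$ be the image of $e^{-V}\dd x$ under $\varphi$. Some convolution power of $\rho$ has a bounded density.
\end{assumption}

By van der Corput's lemma, this holds for instance when the components of $\varphi$ are polynomials, or when they are trigonometric polynomials.

\begin{theorem}[Conditional large deviations]\label{th:ldp}
Let $C\subset\R^m$ be a closed convex set that meets $\cC$, and let $B=\{\mu\in\cP_W:\mu(\varphi)\in C\}$.
\begin{enumerate}
\item[(i)] The energy $\cE$ has a unique minimizer $\mu^C$ on $B$, and $\mu^C=\mu_\alpha$ for some $\alpha\in\R^m$.
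\item[(ii)] Suppose that $C$ has interior points, or that $C=\{c\}$ and Assumption~\ref{as:G} holds. Under $P_n(\cdot\mid\xi_n\in C)$, the measure $\mu_n$ satisfies a large deviations principle in $\cP_W$ at speed $\beta_n$. The good rate function is $\cE-\cE(\mu^C)$ on $B$ and $+\infty$ elsewhere. In particular $\mu_n\to\mu^C$ almost surely, for any coupling.
\end{enumerate}
In the second case of (ii), for large $n$, the variable $\xi_n$ has a continuous density which is positive at $c$. The conditional law is then the weak limit of $P_n(\cdot\mid|\xi_n-c|<\eps)$ as $\eps\to0$.
\end{theorem}

The proof is in Appendix~\ref{app:ldp}. For continuous $V$, the choices $C=(-\infty,0]$ and $W=1+|\varphi|+|x|^p$ give back \cite[Corollary~3.8]{CFS}. We write $\mu^c$ for $\mu^{\{c\}}$.

\section{A strong conditioning principle}\label{sec:strong}

In this section $V$ and $\varphi$ are of class $C^2$. We call a measure \emph{connected} if it is equivalent to the Lebesgue measure on a connected open set. No regularity of the boundary is required. For such a measure $\mu$ with compact support, define a symmetric matrix $\Gamma(\mu)$ by
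\begin{equation}\label{eq:Gamma}
v\cdot\Gamma(\mu)v=\frac1{2c_d}\inf\Big\{\int_{\R^d}|\nabla u|^2:\ u\in H^1_{\rm loc},\ u=v\cdot\varphi\ \ \mu\text{-a.e.}\Big\}.
\end{equation}
When the support is smooth, the infimum is the Dirichlet energy of the harmonic extension.

We now describe what is observed. Fix integers $k_n=o(n)$, a closed set $D\subset\R^d$ and radii $r_n\downarrow0$. With $\theta_n=(r_n-\operatorname{dist}(\cdot,D))_+$, let
\[
G_n=\Big(x_1,\dots,x_{k_n},\ \big(\theta_n(x_i),\theta_n(x_i)x_i\big)_{k_n<i\le n}\Big).
\]
This continuous function of the configuration records the first $k_n$ particles, and also the labels and positions of all particles at distance less than $r_n$ from $D$. We shall require $D$ to have zero equilibrium measure. If $D$ is a point, $G_n$ contains the microscopic point process around it, and the configuration at any prescribed mesoscopic scale.

\subsection{Fluctuations of the tilted gas}

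\begin{theorem}[Saturation of the variance]\label{th:clt}\leavevmode
\begin{enumerate}
\item[(i)] Let $\alpha_n\to\alpha$ with $\mu_\alpha$ connected. Then $\liminf_n v\cdot\Gamma_n(\alpha_n)v\ge v\cdot\Gamma(\mu_\alpha)v$ for all $v$.
\item[(ii)] Suppose moreover that $\Gamma_n(\alpha_n)\to\Gamma(\mu_\alpha)$, that this matrix is invertible, and that $\mu_\alpha(D)=0$. Then $F_n=\sqrt{\beta_n}\,(\xi_n-b_n(\alpha_n))$ satisfies
\[
\big\|\Law^{\alpha_n}(F_n,G_n)-\mathcal N\big(0,\Gamma(\mu_\alpha)\big)\otimes\Law^{\alpha_n}(G_n)\big\|\to0 .
\]
\item[(iii)] Let $A$ be a bounded Borel set such that $\mu_\alpha$ is connected for all $\alpha\in A$. Then $\Gamma_n(\alpha)\to\Gamma(\mu_\alpha)$ in Lebesgue measure on $A$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:clt}. Like all our proofs, it applies along subsequences. So the conclusion of (ii) holds in measure on the part of $A$ where $\Gamma(\mu_\alpha)$ is invertible and $\mu_\alpha(D)=0$.

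\begin{remark}[Gaussian free field in higher dimensions]
Let $V=1+|x|^2$, and let $\varphi$ be compactly supported in the open unit ball. For small $\alpha$, the measure $\mu_\alpha$ has density $\Delta V_\alpha/(2c_d)$ on this ball. It is therefore connected, and $\Gamma_{jl}=\frac1{2c_d}\int\nabla\varphi_j\cdot\nabla\varphi_l$. The central limit theorem with the free field covariance thus holds for all small $\alpha$ outside a set of vanishing measure, for every $d\ge2$ and every $\beta_n\gg n$. Other connected examples are given by radial $V_\alpha$ with $\Delta V_\alpha>0$.
\end{remark}

\subsection{Most values of the constraint}

For $c\in\cC$ define
\[
I_n(c)=\sup_{\alpha\in\R^m}\big(-\beta_n\alpha\cdot c-\log\E e^{-\beta_n\alpha\cdot\xi_n}\big).
\]
The function in brackets is strictly concave and tends to $-\infty$. Its maximizer $\alpha_n(c)$ is the unique tilt with $b_n(\alpha_n(c))=c$, and
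\begin{equation}\label{eq:tilt}
\dd P_n^{\alpha_n(c)}=e^{I_n(c)-\beta_n\alpha_n(c)\cdot(\xi_n-c)}\,\dd P_n .
\end{equation}
Let $p_n$ be the density of the absolutely continuous part of $\Law(\xi_n)$, and let $\Gamma^c=\Gamma(\mu^c)$. In the next theorem any regular version of the conditional law may be used, and Assumption~\ref{as:G} is not needed.

\begin{theorem}[From conditioning to tilting in total variation]\label{th:main}
Let $K\subset\cC$ be a bounded Borel set such that $\mu^c$ is connected and $\mu^c(D)=0$ for all $c\in K$. Then $\Gamma^c$ is invertible for almost every $c\in K$. Moreover the following convergences hold in Lebesgue measure on $K$:
\begin{gather}
\Gamma_n(\alpha_n(c))\to\Gamma^c,\label{eq:var}\\
\big\|\Law(G_n\mid\xi_n=c)-\Law^{\alpha_n(c)}(G_n)\big\|\to0,\label{eq:tv}\\
(2\pi/\beta_n)^{m/2}\sqrt{\det\Gamma^c}\;e^{I_n(c)}\,p_n(c)\to1.\label{eq:dens}
\end{gather}
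\end{theorem}

In words, outside a set of values $c$ whose measure tends to zero, every event that can be read from $G_n$ has asymptotically the same probability for the conditioned gas and for the tilted gas. The proof is in Appendix~\ref{app:main}.

\subsection{A prescribed value}

For a single constraint, \eqref{eq:var} at a given value implies the other conclusions at that value. We can then also treat the inequality constraint of \cite{CFS}.

\begin{theorem}[Pointwise criterion]\label{th:point}
Let $m=1$ and $c\in\cC$. Suppose that $\mu^c$ is connected, $\mu^c(D)=0$, $\Gamma^c>0$, and that \eqref{eq:var} holds at $c$.
\begin{enumerate}
\item[(i)] Under Assumption~\ref{as:G}, \eqref{eq:tv} and \eqref{eq:dens} hold at $c$, for the versions of Theorem~\ref{th:ldp}.
\item[(ii)] If $c<\mu_\star(\varphi)$, then $\mu^c=\mu_\alpha$ for a unique $\alpha>0$, and
\[
P_n(\xi_n\le c)\sim\frac{e^{-I_n(c)}}{\alpha\sqrt{2\pi\beta_n\Gamma^c}},\qquad
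\big\|\Law(G_n\mid\xi_n\le c)-\Law^{\alpha_n(c)}(G_n)\big\|\to0 .
\]
\end{enumerate}
\end{theorem}

The proof is also in Appendix~\ref{app:main}. By Theorem~\ref{th:main} and extraction of subsequences, (ii) holds in measure on $K\cap(-\infty,\mu_\star(\varphi))$.

\begin{remark}[Regular planar droplets]\label{rm:plane}
Let $d=2$, $\beta_n=\beta n^2/2$, $\varphi\in C^{3,1}_c$ and $\mu^c=\mu_\alpha$ with $\Gamma^c>0$. Suppose that $V_\alpha\in C^{3,1}$, that $\Delta V_\alpha>0$ on $\{\zeta_\alpha=0\}$, and that this set is connected with a $C^{2,1}$ boundary free of singular points. Lebl\'e and Serfaty \cite[Theorem~1 and its proof]{LS} show that the Laplace transform of $n(\xi_n-c)$ under $P_n^\alpha$ converges to that of a Gaussian of variance $2\Gamma^c/\beta$. The derivatives then converge locally uniformly. So $n(\alpha_n(c)-\alpha)$ converges and \eqref{eq:var} holds. Theorem~\ref{th:point}(ii) therefore applies at \emph{every} such value $c<\mu_\star(\varphi)$.
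\end{remark}

\section{A solvable illustration: an exceptional value}\label{sec:example}

One would like the strong principle to hold at every value $c$ for which $\mu^c$ is connected and $\Gamma^c$ is invertible. This is false, even at the temperature of the complex Ginibre ensemble.

\begin{proposition}[An exceptional value]\label{pr:ex}
Let $d=2$, $m=1$, $\beta_n=n^2$, $c=1/2$ and $D=\{|x|\ge3/2\}$. There are smooth radial $V$ and $\varphi$ satisfying Assumption~\ref{as:growth} such that $c<\mu_\star(\varphi)$, $\mu^c$ is uniform on the unit disk and $\Gamma^c=1/2$, but both \eqref{eq:var} and the total variation convergence in Theorem~\ref{th:point}(ii) fail at $c$.
\end{proposition}

The example uses a spectral outpost. The non-Gaussian fluctuations that outposts create are due to Ameur, Charlier and Cronvall \cite{ACC2,AC}. Appendix~\ref{app:ex} gives a direct computation of their effect on conditioning.

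\begin{remark}[What is not proved]
Connectedness cannot simply be dropped from Theorem~\ref{th:clt}, since planar droplets with a gap have fluctuations with a discrete component \cite{ACC1}. We do not know whether it is needed when $d\ge3$ and $\beta_n\asymp n^{1+2/d}$. Our exceptional sets depend on $n$, and we do not prove almost everywhere convergence along the full sequence. We do not obtain the central limit theorem in dimension $d\ge3$ for one prescribed potential. The quadratic statistics of \cite{CFS} are not considered here.
\end{remark}

\appendix

\section{Proof of Theorem~\ref{th:ldp}}\label{app:ldp}

The bounds follow the usual scheme \cite{CGZ,DLR}, with a reference measure adapted to the constraint. Call a probability measure \emph{nice} if it has a continuous density with compact support.

\step{Step 1: approximation}
The means $\nu(\varphi)$ of nice measures form a convex set which is dense in the convex hull of $\varphi(\R^d)$. This set therefore contains $\cC$. Fix $c_0\in C\cap\cC$, chosen interior to $C$ if $C$ has interior points. Take nice measures $\nu_0,\dots,\nu_m$ whose means span a simplex with $c_0$ in its interior.

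Let $\mu\in B$ have finite energy. Restrict $\mu$ to a large ball, normalize, and mollify radially. Since $g$ is superharmonic, this gives nice measures $\mu'\to\mu$ in $\cP_W$ with $\limsup\cE(\mu')\le\cE(\mu)$. Fix $t\in(0,1)$. For $\mu'$ close enough to $\mu$, there is a convex combination $\nu'$ of the $\nu_j$ such that $\nu=(1-t)\mu'+t\nu'$ has mean $(1-t)\mu(\varphi)+tc_0$. By convexity, $\cE(\nu)\le(1-t)\cE(\mu')+Mt$.

Thus $\mu$ is a limit of nice measures $\nu$ with $\limsup\cE(\nu)\le\cE(\mu)$. Their means are interior to $C$ in the first case of (ii), and equal to $c$ in the second.

\step{Step 2: Lagrange multiplier}
By compactness and uniqueness, $\alpha\mapsto\mu_\alpha$ is continuous in $\cP_W$. The concave function $e$ has the continuous supergradient $b$, so it is $C^1$ with $\nabla e=b$. Let $\sigma(\alpha)=\sup_{c\in C}\alpha\cdot c$. We have
\[
e(\alpha)-\sigma(\alpha)\le\min_j\big(\cE(\nu_j)+\alpha\cdot(\nu_j(\varphi)-c_0)\big)\le M-a|\alpha|,
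\]
so $e-\sigma$ has a maximizer $\alpha$. There $b(\alpha)\in\partial\sigma(\alpha)$, which means that $b(\alpha)\in C$ and $\alpha\cdot b(\alpha)=\sigma(\alpha)$. For $\mu\in B$ we get $\cE(\mu)\ge e(\alpha)-\sigma(\alpha)=\cE(\mu_\alpha)$, with equality only for $\mu=\mu_\alpha$. This proves (i).

\step{Step 3: reference measures}
Let $\lambda=e^{-V}\dd x$. In the first case of (ii), set $L_n=\mathbf 1_{\xi_n\in C}\lambda^{\otimes n}$.

In the second case, suppose that $\rho^{*n_0}$ has a bounded density, and let $n>2n_0$. The convolution of two bounded integrable functions is continuous. So for bounded continuous $f_i$, the image of $\prod_if_i(x_i)\,\lambda^{\otimes n}$ under $\xi_n$ has a continuous density. Consider the measures $\mathbf 1_{|\xi_n-c|<\eps}\lambda^{\otimes n}$ divided by the volume of the ball of radius $\eps$ in $\R^m$. Uniformly in $c$ and $\eps$, they have mass at most $M^n$, and give mass at most $M^n\lambda(|x|>R)$ to $\{|x_i|>R\}$. They are therefore tight. As $\eps\to0$ they converge weakly to a measure $L_n$ carried by $\{\xi_n=c\}$, which depends continuously on $c$.

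For later use we allow a tilt $\alpha_n\to\alpha$. Let $\widetilde H_n$ be the Hamiltonian with confinement $V_{\alpha_n}-(n/\beta_n)V$. For large $n$, the function $e^{-\beta_n\widetilde H_n}$ is bounded and continuous, and $P_n^{\alpha_n}(\cdot\mid\xi_n\in C)$ is proportional to $e^{-\beta_n\widetilde H_n}L_n$. We claim that for every Borel set $\Theta\subset\cP_W$,
\begin{equation}\label{eq:bounds}
-\inf_{\mathring\Theta\cap B}\cE_\alpha-o(1)\le\frac1{\beta_n}\log\int_{\mu_n\in\Theta}e^{-\beta_n\widetilde H_n}\dd L_n\le-\inf_{\overline\Theta\cap B}\cE_\alpha+o(1).
\end{equation}
With $\alpha_n=0$ this gives (ii). The almost sure statement follows from the Borel--Cantelli lemma.

\step{Step 4: upper bound}
Since $L_n$ has mass $e^{o(\beta_n)}$, it is enough to bound $\widetilde H_n$ from below. We have $\widetilde H_n\ge a\mu_n(V)-M$. So a sequence of configurations with $\mu_n\in\overline\Theta\cap B$ and $\widetilde H_n$ bounded has a subsequence along which $\mu_n\to\mu\in\overline\Theta\cap B$. For $t\in(0,1)$ let $U=V_\alpha-tV$. For $R>0$ and large $n$,
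\[
\widetilde H_n\ge\iint\min\Big(g(x-y)+\frac{U(x)+U(y)}2,R\Big)\mu_n(\dd x)\mu_n(\dd y)-\frac{R+M}n .
\]
The integrand is bounded and continuous. Letting $n\to\infty$, then $R\to\infty$ and $t\to0$, gives $\liminf\widetilde H_n\ge\cE_\alpha(\mu)$.

\step{Step 5: lower bound}
Let $\nu\in\mathring\Theta$ be a nice measure as in Step~1. Define a probability measure by $R_n=z_n^{-1}\prod_i\frac{\dd\nu}{\dd\lambda}(x_i)\,L_n$. We check that $z_n\ge a$, and that the two-particle marginal of $R_n$ has density $1+o(1)$ with respect to $\nu^{\otimes2}$, uniformly.

In the first case this follows from the law of large numbers. In the second, let $f_n$ be the density of a sum of $n$ independent copies of $\varphi(x)$ with $x\sim\nu$. Then $z_n=n^mf_n(nc)$, and the density in question is $f_{n-2}(nc-\varphi(x)-\varphi(y))/f_n(nc)$. The law of $\varphi(x)$ has compact support and mean $c$, and is dominated by $M\rho$. Hence the densities of the normalized sums converge uniformly to a Gaussian density \cite[Theorem~19.1]{BhR}. This gives both assertions.

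Consequently $R_n(\mu_n\in\Theta)\to1$ and $\int\widetilde H_n\dd R_n\to\cE_\alpha(\nu)$. Moreover $L_n\ge M^{-n}R_n$, and $\widetilde H_n$ is bounded below. Jensen's inequality under $R_n(\cdot\mid\mu_n\in\Theta)$ bounds the middle term of \eqref{eq:bounds} below by $-\cE_\alpha(\nu)-o(1)$. Step~1 concludes the proof.\qed

\medskip
We record two consequences of the case $C=\R^m$. First, the free energy of $P_n^\alpha$ converges to $e(\alpha)$, so $b_n\to b$ locally uniformly by concavity. Second, if $\alpha_n\to\alpha$ and $\Theta$ is closed with $\mu_\alpha\notin\Theta$, then $P_n^{\alpha_n}(\mu_n\in\Theta)\le e^{-a\beta_n}$ for large $n$.

\section{Proof of Theorem~\ref{th:clt}}\label{app:clt}

Let $\mathcal G=\{\nabla u\in L^2:u\in H^1_{\rm loc}\}$, and let $\Pi$ be the orthogonal projection of $L^2(\R^d;\R^d)$ onto $\mathcal G$. We identify absolutely continuous measures with their densities. Let $\nu$ be bounded, with compact support and zero mass. Then $J(\nu):=\iint g(x-y)\nu(\dd x)\nu(\dd y)=c_d^{-1}\|\nabla g*\nu\|_2^2$. It follows that
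\begin{equation}\label{eq:J}
|\nu(u)|^2\le c_d^{-1}J(\nu)\|\nabla u\|_2^2,\qquad
J(\nu)=c_d\|\Pi w\|_2^2\quad\text{if }\nu=\dv w,\ w\in L^2 .
\end{equation}
We write $\varphi_v$ for $v\cdot\varphi$ multiplied by a smooth cutoff equal to $1$ on a large ball. In Steps 1--4, $\E$ and $H$ refer to $P_n^{\alpha_n}$, and we write $\mu=\mu_\alpha$, $\Gamma=\Gamma(\mu)$, $F=F_n$, $G=G_n$.

\step{Step 1: integration by parts}
For $\psi\in C_c^\infty(\R^d;\R^d)$ put
\[
\partial_i=\psi(x_i)\cdot\nabla_i,\qquad S_i^\psi=\beta_n\partial_iH-\dv\psi(x_i),\qquad
\partial=\sum_i\partial_i,\qquad S^\psi=\sum_iS^\psi_i .
\]
Let $\eta$ be smooth and nonincreasing, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Then $\eta_R=\eta(H/R)$ has compact support in the set of configurations without collision, where $H$ is $C^2$.

Take $\tau\in C_c^\infty(\R^d)$ equal to $1$ on $\operatorname{supp}\psi$, evaluated at $x_1$. Since $g$ is harmonic away from $0$, we have $\Delta_1H=\Delta V_{\alpha_n}(x_1)/n$. Using $\eta'\le0$,
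\[
\beta_n\E\big[\eta_R\tau^2|\nabla_1H|^2\big]=\E\big[\dv_1(\eta_R\tau^2\nabla_1H)\big]\le\frac Mn+M\,\E\big[\eta_R\tau^2|\nabla_1H|^2\big]^{1/2}.
\]
Solving this inequality and letting $R\to\infty$ gives
\begin{equation}\label{eq:S1}
\E(S_1^\psi)^2\le M\beta_n/n .
\end{equation}
Now let $I\subset\{1,\dots,n\}$. Let $h\in L^2(P_n^{\alpha_n})$ be locally Lipschitz away from collisions, with $\sum_{i\in I}\partial_ih$ integrable. Integrating $\eta_Rh$ by parts and letting $R\to\infty$, which is allowed by \eqref{eq:S1}, gives
\begin{equation}\label{eq:ibp}
\E\sum_{i\in I}\partial_ih=\E\Big[h\sum_{i\in I}S_i^\psi\Big].
\end{equation}

\step{Step 2: Fisher information}
We show that
\begin{equation}\label{eq:fisher}
\beta_n^{-1}\E(S^\psi)^2\to Q(\psi):=2c_d\|\Pi(\psi\mu)\|_2^2 .
\end{equation}
By \eqref{eq:ibp}, $\E(S^\psi)^2=\beta_n\E\,\partial^2H+O(n)$. Here
\[
\partial^2H=\mu_n\big((\psi\cdot\nabla)^2V_{\alpha_n}\big)+\frac1{n^2}\sum_{i\ne j}g_\psi(x_i,x_j),\qquad
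g_\psi=\big(\psi(x)\cdot\nabla_x+\psi(y)\cdot\nabla_y\big)^2g(x-y).
\]
The kernel $g_\psi$ is continuous off the diagonal. Since $\psi$ and $(\psi\cdot\nabla)\psi$ are Lipschitz, $|g_\psi|\le M|x-y|^{2-d}$.

The two-particle marginal $\pi_n$ converges weakly to $\mu^{\otimes2}$, which does not charge the diagonal. If $d=2$, the kernel is bounded and so $\pi_n(g_\psi)\to\mu^{\otimes2}(g_\psi)$.

Let $d\ge3$. By \eqref{eq:bounds}, the convex functions $t\mapsto\beta_n^{-1}\log\int e^{-t\beta_nH}\dd x$ converge to $-te(\alpha)$ for $t>0$. Differentiating at $t=1$ gives $\E H\to e(\alpha)$. By lower semicontinuity, the confinement and interaction parts of $\E H$ then converge separately, so $\pi_n(g)\to\mu^{\otimes2}(g)$. Fatou's lemma applied to $Mg\pm g_\psi$ gives again $\pi_n(g_\psi)\to\mu^{\otimes2}(g_\psi)$.

Let $\mu^{(s)}$ be the image of $\mu$ under the flow of $\psi$ at time $s$. We have shown that
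\[
\E\,\partial^2H\to\mu\big((\psi\cdot\nabla)^2V_\alpha\big)+\mu^{\otimes2}(g_\psi)=\frac{\dd^2}{\dd s^2}\cE_\alpha(\mu^{(s)})\Big|_{s=0}.
\]
To compute this derivative, write $\cE_\alpha(\mu^{(s)})-\cE_\alpha(\mu)=J(\mu^{(s)}-\mu)+\mu^{(s)}(\zeta_\alpha)$. We have $\mu^{(s)}-\mu=-\dv\int_0^s\psi\mu^{(r)}\dd r$, and $\mu^{(r)}\to\mu$ in $L^2$ as $r\to0$. By \eqref{eq:J}, the first term is $s^2Q(\psi)/2+o(s^2)$.

For the second term, $\zeta_\alpha\in H^2_{\rm loc}$ because $\mu$ is bounded. Its first and second derivatives vanish almost everywhere on $\{\zeta_\alpha=0\}$, hence $\mu$-almost everywhere. Therefore
\[
\mu^{(s)}(\zeta_\alpha)=\int_0^s(s-r)\,\mu^{(r)}\big((\psi\cdot\nabla)^2\zeta_\alpha\big)\dd r=o(s^2),
\]
and \eqref{eq:fisher} follows.

By exchangeability, \eqref{eq:fisher} gives $\E[S_1^\psi S_2^\psi]\le M\beta_n/n^2$. Together with \eqref{eq:S1}, this yields
\begin{equation}\label{eq:partial}
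\beta_n^{-1}\E\Big(\sum_{i\le k_n}S_i^\psi\Big)^2\le Mk_n/n\to0 .
\end{equation}

\step{Step 3: the Cram\'er--Rao bound}
By \eqref{eq:ibp}, $\beta_n^{-1/2}\E[S^\psi\,v\cdot F]=\E\mu_n(\psi\cdot\nabla(v\cdot\varphi))$. Hence
\begin{equation}\label{eq:CR}
\E\big(v\cdot F-\beta_n^{-1/2}S^\psi\big)^2=v\cdot\Gamma_n(\alpha_n)v-2\mu(\psi\cdot\nabla\varphi_v)+Q(\psi)+o(1).
\end{equation}
Let $\mathcal G_0=\{\nabla u\in\mathcal G:\nabla u=0\ \mu\text{-a.e.}\}$, and let $\Pi'$ be the projection onto its orthogonal complement in $\mathcal G$. Since $\mu$ is connected, $\nabla u\in\mathcal G_0$ if and only if $u$ is $\mu$-almost everywhere constant. So \eqref{eq:Gamma} reads
\[
v\cdot\Gamma w=(2c_d)^{-1}\langle\Pi'\nabla\varphi_v,\nabla\varphi_w\rangle .
\]
Suppose that $\mu(D)=0$. An element of $\mathcal G$ is orthogonal to all the $\Pi(\psi\mu)$ with $\psi\in C_c^\infty(\R^d\setminus D;\R^d)$ if and only if it lies in $\mathcal G_0$. We may therefore choose such a $\psi$ with $2c_d\Pi(\psi\mu)$ arbitrarily close to $\Pi'\nabla\varphi_v$. Then $\mu(\psi\cdot\nabla\varphi_w)$ is arbitrarily close to $v\cdot\Gamma w$ for all unit vectors $w$, and $Q(\psi)$ is arbitrarily close to $v\cdot\Gamma v$. Since the left side of \eqref{eq:CR} is nonnegative, this proves (i), on taking $D$ empty.

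\step{Step 4: Stein's identity}
Assume the hypotheses of (ii). After a linear change of $\varphi$ and $\alpha$, we may suppose that $\Gamma$ is the identity $\mathsf I$. Fix $\eps\in(0,1/8)$. By Step~3 there are fields $\psi_1,\dots,\psi_m$, supported away from $D$, such that $|Q(\psi_j)-1|\le\eps$ and the matrix $(\mu(\psi_j\cdot\nabla\varphi_l))_{jl}$ is within $\eps$ of $\mathsf I$ in operator norm. Put
\[
X_j=\beta_n^{-1/2}\sum_{i>k_n}\psi_j(x_i)\cdot\nabla_i,\qquad T_j=\beta_n^{-1/2}\sum_{i>k_n}S_i^{\psi_j}.
\]
By \eqref{eq:partial} and \eqref{eq:CR}, $\limsup\E(F_j-T_j)^2\le3\eps$. For large $n$, $\theta_n$ vanishes near the supports of the $\psi_j$, so $X_jG=0$. Moreover
\[
\mathsf A_{jl}:=X_jF_l=\mu_n(\psi_j\cdot\nabla\varphi_l)+O(k_n/n),\qquad |X_p\mathsf A_{jl}|\le M\beta_n^{-1/2}.
\]
Let $\chi\in[0,1]$ be a smooth function of $\mathsf A$, equal to $1$ if $\|\mathsf A-\mathsf I\|\le1/4$ and to $0$ if $\|\mathsf A-\mathsf I\|\ge1/2$. Let $\mathsf B=\chi\mathsf A^{-1}$. For large $n$,
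\begin{equation}\label{eq:chi}
\{\chi\ne1\}\subset\{\mu_n\in\Theta\}\quad\text{for a fixed closed set }\Theta\not\ni\mu .
\end{equation}

Let $f(y,G)$ be smooth and bounded, with bounded gradient in $y\in\R^m$, and write $f_{,j}=\partial f/\partial y_j$. Then $\chi f_{,j}(F,G)=\sum_l\mathsf B_{jl}X_l[f(F,G)]$. By \eqref{eq:ibp},
\[
\E[\chi f_{,j}(F,G)]=\E\Big[f(F,G)\sum_l(\mathsf B_{jl}T_l-X_l\mathsf B_{jl})\Big].
\]
Now $\mathsf BT-\chi F=\mathsf B(T-F)+\chi(\mathsf A^{-1}-\mathsf I)F$. Here $\|\mathsf B\|\le2$, $F$ is bounded in $L^2$, and $\mathsf A$ converges in probability to a matrix within $\eps$ of $\mathsf I$. Also $X_l\mathsf B_{jl}\to0$ uniformly. We conclude that
\begin{equation}\label{eq:key}
\big|\E\big[\chi\,\big(f_{,j}(F,G)-F_jf(F,G)\big)\big]\big|\le\big(C_m\sqrt\eps+o(1)\big)\|f\|_\infty ,
\end{equation}
where $C_m$ depends only on $m$, and the $o(1)$ does not depend on $f$.

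Let $h(y,G)$ be smooth with compact support and $|h|\le1$. Let $h_j$ be its average over $y_1,\dots,y_j$ under the standard Gaussian law, with $h_0=h$. The function
\[
f_j=e^{y_j^2/2}\int_{-\infty}^{y_j}(h_{j-1}-h_j)\big|_{y_j=t}\;e^{-t^2/2}\dd t
\]
solves $(f_j)_{,j}-y_jf_j=h_{j-1}-h_j$. It has bounded gradient in $y$, and $\|f_j\|_\infty\le\sqrt{2\pi}$. Summing \eqref{eq:key} over $j$ and using \eqref{eq:chi}, we get
\[
|\E h(F,G)-\E h_m(G)|\le m\sqrt{2\pi}\,C_m\sqrt\eps+o(1),
\]
uniformly in $h$. Since $\eps$ is arbitrary, (ii) follows.

\step{Step 5: response of the equilibrium measure}
We show that $b$ is locally Lipschitz, and that for almost every $\alpha$ with $\mu_\alpha$ connected,
\begin{equation}\label{eq:resp}
\gamma_v(\alpha):=-v\cdot\mathrm Db(\alpha)v\le v\cdot\Gamma(\mu_\alpha)v\quad\text{for all }v .
\end{equation}
We have $-g(x-y)\le\log(1+|x|)+\log(1+|y|)$, and $\mu_\alpha(V)$ is locally bounded in $\alpha$. So \eqref{eq:EL} gives $V_\alpha(x)-2\log(1+|x|)\le M$ on $\operatorname{supp}\mu_\alpha$. The supports are thus bounded, locally uniformly in $\alpha$.

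Let $\nu_t=(\mu_{\alpha+tv}-\mu_\alpha)/t$. By \eqref{eq:EL}, $(\mu_{\alpha+tv}-\mu_\alpha)(\zeta_{\alpha+tv}-\zeta_\alpha)\le0$, that is,
\begin{equation}\label{eq:mono}
2J(\nu_t)\le-\nu_t(\varphi_v).
\end{equation}
With \eqref{eq:J}, this gives $J(\nu_t)\le M|v|^2$. So for every $u$ with $\nabla u\in\mathcal G$, the map $\alpha\mapsto\mu_\alpha(u)$ is locally Lipschitz with constant $M\|\nabla u\|_2$. Apply Rademacher's theorem to a countable dense subset of $\mathcal G$. By the uniform Lipschitz bound, at almost every $\alpha$ all these maps are differentiable.

Fix such an $\alpha$, and let $u$ be admissible in \eqref{eq:Gamma} with finite energy. The function $t\mapsto\mu_{\alpha+tv}(|u-\varphi_v|)$ is nonnegative, and it vanishes and is differentiable at $0$. It is therefore $o(t)$, so $\nu_t(u-\varphi_v)\to0$. Since $\nu_t(\varphi_v)\to-\gamma_v$, we get from \eqref{eq:J} and \eqref{eq:mono} that
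\[
\gamma_v^2=\lim_{t\to0}\nu_t(u)^2\le\frac{\gamma_v}{2c_d}\|\nabla u\|_2^2 .
\]
This proves \eqref{eq:resp}.

\step{Step 6: averaging over the tilt}
By inner regularity we may take $A$ compact. Since $b_n\to b$ locally uniformly, the nonnegative measures $v\cdot\Gamma_n(\alpha)v\,\dd\alpha$ converge vaguely to $\gamma_v\,\dd\alpha$. Hence
\[
\limsup_n\int_Av\cdot\Gamma_nv\,\dd\alpha\le\int_A\gamma_v\,\dd\alpha .
\]
On the other hand, (i) and \eqref{eq:resp} give $\liminf v\cdot\Gamma_nv\ge v\cdot\Gamma(\mu_\alpha)v\ge\gamma_v$ almost everywhere on $A$. By dominated convergence, the negative part of $v\cdot\Gamma_nv-\gamma_v$ tends to $0$ in $L^1(A)$. By the last display, so does the positive part. Passing to an almost everywhere convergent subsequence and polarizing, we find that
\begin{equation}\label{eq:Db}
-\mathrm Db(\alpha)=\Gamma(\mu_\alpha)\quad\text{for almost every }\alpha\in A,
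\end{equation}
and (iii) follows.\qed

\section{Proofs of Theorems~\ref{th:main} and~\ref{th:point}}\label{app:main}

If $b(\alpha)=c$, then $\mu_\alpha=\mu^c$. If also $b(\alpha')=c$, then \eqref{eq:EL} shows that $(\alpha-\alpha')\cdot\varphi$ is constant on $\operatorname{supp}\mu^c$. So $\alpha$ is unique when $\Gamma^c$ is invertible. In that case $\alpha_n(c)\to\alpha$, by convergence of concave functions.

\begin{proof}[Proof of Theorem~\ref{th:main}]\leavevmode

\step{Step 1: reduction}
The locally Lipschitz map $b$ takes every value in $\cC$. By the area formula, it maps null sets and the set $\{\det\mathrm Db=0\}$ to null sets. With \eqref{eq:Db}, this shows that $\Gamma^c$ is invertible for almost every $c\in K$.

By Lusin's theorem, almost all of $K$ is covered by countably many sets $b(A)$ of the following kind: $A\subset b^{-1}(K)$ is compact, and on $A$ the matrix $-\mathrm Db(\alpha)=\Gamma(\mu_\alpha)$ is invertible and continuous. It is enough to treat $K=b(A)$. Then $b:A\to K$ is a homeomorphism, $c\mapsto\Gamma^c$ is continuous on $K$, and $|K|=\int_A\det\Gamma(\mu_\alpha)\dd\alpha$.

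Let $\Delta_n(\alpha)$ be the norm in Theorem~\ref{th:clt}(ii) for the constant tilt $\alpha$. By that theorem there are $\eps_n\downarrow0$ and Borel sets $A_n\subset A$ with $|A\setminus A_n|\to0$ on which
\[
\Delta_n(\alpha)+\|\Gamma_n(\alpha)-\Gamma(\mu_\alpha)\|\le\eps_n .
\]

\step{Step 2: choice of a small shift}
The conditional law given $\xi_n$ does not depend on the tilt. Let $p_n^\alpha$ be the density of the absolutely continuous part of $\Law^\alpha(\xi_n)$, and let $\mathfrak n_\alpha$ be the density of $\mathcal N(0,\Gamma(\mu_\alpha))$. For $y\in\R^m$ and $c=b_n(\alpha)+y/\sqrt{\beta_n}$, set
\[
\delta_n(\alpha,y)=\big\|\beta_n^{-m/2}p_n^\alpha(c)\,\Law(G_n\mid\xi_n=c)-\mathfrak n_\alpha(y)\,\Law^\alpha(G_n)\big\| .
\]
Then $\int\delta_n(\alpha,y)\dd y\le\Delta_n(\alpha)$. By Fubini's theorem there is $y_n$ with $|y_n|\le\eps_n^{1/(2m)}$ and $\int_{A_n}\delta_n(\alpha,y_n)\dd\alpha\le M\eps_n^{1/2}$. After removing from $A_n$ a set of vanishing measure, we may assume that $\delta_n(\alpha,y_n)\le\eps_n^{1/4}$ on $A_n$.

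\step{Step 3: recentering}
Let $\alpha\in A_n$, and suppose that $c=b_n(\alpha)+y_n/\sqrt{\beta_n}$ lies in $K$. Put
\[
\alpha'=\alpha_n(c),\quad s=\sqrt{\beta_n}(\alpha-\alpha'),\quad F=\sqrt{\beta_n}(\xi_n-b_n(\alpha)),\quad\Lambda(s)=\log\E^\alpha e^{s\cdot F}\ge0 .
\]
The density of $P_n^{\alpha'}$ with respect to $P_n^\alpha$ is $e^{s\cdot F-\Lambda(s)}$, and $\E^{\alpha'}F=y_n$. The relative entropy is therefore $\mathcal H=s\cdot y_n-\Lambda(s)\ge0$.

Since $\Delta_n(\alpha)\le\eps_n$, we have $P_n^\alpha(v\cdot F\ge1)\ge a$ for all unit vectors $v$. Hence $\Lambda(s)\ge|s|-M$. As $\mathcal H\ge0$, this forces $|s|\le M$, and then $\mathcal H\le M|y_n|\to0$. By Pinsker's inequality, $\|P_n^{\alpha'}-P_n^\alpha\|\to0$. By \eqref{eq:tilt},
\[
e^{I_n(c)}p_n(c)=p_n^{\alpha'}(c)=e^{\mathcal H}p_n^\alpha(c).
\]
Finally $c-b(\alpha)\to0$, so $\Gamma^c-\Gamma(\mu_\alpha)\to0$. All these estimates are uniform in $\alpha\in A_n$. Combined with Step~2, they give \eqref{eq:tv} and \eqref{eq:dens} uniformly on $K\cap K_n$, where $K_n=b_n(A_n)+y_n/\sqrt{\beta_n}$.

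\step{Step 4: size of the exceptional set}
The map $b_n$ is injective, so
\[
|K_n|=\int_{A_n}\det\Gamma_n(\alpha)\dd\alpha\to|K| .
\]
Moreover $K_n$ lies in an $o(1)$-neighbourhood of the compact set $K$, and the measure of this neighbourhood also tends to $|K|$. Hence $|K\setminus K_n|\to0$. The same argument shows that $|K\setminus b_n(A_n)|\to0$, and \eqref{eq:var} holds uniformly on $K\cap b_n(A_n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:point}]
By scaling we may assume that $\Gamma^c=1$. We use Step~4 of Appendix~\ref{app:clt} with $\alpha_n=\alpha_n(c)$, so that $F=\sqrt{\beta_n}(\xi_n-c)$. Let $\mathfrak n$ be the standard Gaussian density.

For $\kappa\in C_c^\infty(\R)$, set $\bar\kappa=\int\kappa\,\mathfrak n$. The bounded solution of $f'-yf=\kappa-\bar\kappa$ is
\[
f(y)=e^{y^2/2}\int_{-\infty}^y(\kappa-\bar\kappa)e^{-t^2/2}\dd t=-e^{y^2/2}\int_y^\infty(\kappa-\bar\kappa)e^{-t^2/2}\dd t .
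\]
Using the first formula for $y\le0$ and the second for $y\ge0$, we get $\|f\|_\infty\le2\|\kappa\|_1$. Applying \eqref{eq:key} to $f(y)w(G)$ gives
\begin{equation}\label{eq:local}
\big|\E^{\alpha_n}[\chi\,\kappa(F)w(G)]-\bar\kappa\,\E^{\alpha_n}[\chi\,w(G)]\big|\le\big(2C_1\sqrt\eps+o(1)\big)\|\kappa\|_1 ,
\end{equation}
uniformly over $\kappa$ and over smooth $w$ with $|w|\le1$. By dominated convergence, \eqref{eq:local} extends to the two kernels used below.

(i) Take $\kappa=(2\delta)^{-1}\mathbf 1_{(-\delta,\delta)}$ and let $\delta\to0$ with $n$ fixed. Since $\chi w(G)$ is bounded and continuous, the first term of \eqref{eq:local} tends to
\[
\beta_n^{-1/2}p_n^{\alpha_n}(c)\,\E[\chi w(G)\mid\xi_n=c].
\]
By \eqref{eq:chi} and \eqref{eq:bounds}, used with $C=\{c\}$ and with $C=\R$, removing $\chi$ changes both terms by at most $e^{-a\beta_n}$. Since $\eps$ is arbitrary,
\[
\beta_n^{-1/2}e^{I_n(c)}p_n(c)\,\E[w(G)\mid\xi_n=c]=\mathfrak n(0)\,\E^{\alpha_n}w(G)+o(1),
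\]
uniformly in $w$. The choice $w=1$ gives \eqref{eq:dens}, and then \eqref{eq:tv} follows.

(ii) Since $b$ is nonincreasing and $b(\alpha)=c<b(0)$, we have $\alpha>0$. Let $\ell_n=\alpha_n\sqrt{\beta_n}$, which tends to infinity, and let $\kappa_n(y)=\ell_ne^{\ell_ny}\mathbf 1_{y\le0}$. By \eqref{eq:tilt},
\begin{equation}\label{eq:ineq}
\ell_ne^{I_n(c)}\,\E[w(G)\mathbf 1_{\xi_n\le c}]=\E^{\alpha_n}[\kappa_n(F)w(G)] .
\end{equation}
Here $\|\kappa_n\|_1=1$ and $\bar\kappa_n\to\mathfrak n(0)$. Removing $\chi$ from \eqref{eq:local} costs at most $M\ell_ne^{-a\beta_n}$, which tends to $0$. So \eqref{eq:ineq} equals $\mathfrak n(0)\,\E^{\alpha_n}w(G)+o(1)$ uniformly in $w$, and we conclude as in (i).
\end{proof}

\section{Proof of Proposition~\ref{pr:ex}}\label{app:ex}

Write $r=|x|$. Let $U$ be smooth and radial, equal to $r^2$ for $r\le3/2$ and for large $r$. We choose it so that $U-2\log r>1$ on $(1,\infty)\setminus\{2\}$, and so that at $r=2$ this function has value $1$ and second derivative $1$. Let $\varphi$ be smooth and radial, equal to $r^2$ for $r\le3/2$ and to $2$ for $r\ge7/4$. Set $V=U-\varphi+M$.

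By the Euler--Lagrange conditions, $\mu_1$ is uniform on the unit disk. So $b(1)=1/2=c$, and \eqref{eq:Gamma} gives $\Gamma^c=1/2$. Since the multiplier is unique and $b$ is nonincreasing, $c<b(0)$.

We use Kostlan's description of radial gases at this temperature \cite{Kos}. Under $P_n^{1+s/n}$, the moduli have, up to order, the law of independent variables $R_0,\dots,R_{n-1}$, where $R_l$ has density proportional to $r^{2(n-l)-1}e^{-nU-s\varphi}$. Let
\[
t_{n,l}(s)=\int_{7/4}^\infty r^{2(n-l)-1}e^{-nU-2s}\dd r\Big/\int_0^\infty r^{2(n-l)-1}e^{-(n+s)r^2}\dd r .
\]
All the estimates below are locally uniform in $s$. The denominator is at least $ae^{-n}/\sqrt n$, as one sees by integrating over $[1-n^{-1/2},1]$. Laplace's method at $r=2$ and $r=1$ then gives
\[
t_{n,l}(s)\le M(4/7)^{2l},\qquad t_{n,l}(s)\to4^{-l}e^{-s}.
\]
The range $3/2<r<7/4$ for $R_l$, and the range $r>3/2$ in the denominator, have relative weight $O(e^{-an})$. Up to such an error, $R_l$ is therefore a mixture. With odds $t_{n,l}(s)$ we have $R_l\ge7/4$, and otherwise $(n+s)R_l^2$ has the Gamma law of shape $n-l$.

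Multiplying the normalizing constants of the $R_l$, we find
\[
\log\E^1e^{-sn(\xi_n-c)}\to L(s)=-\frac s2+\frac{s^2}4+\sum_{l\ge0}\log\frac{1+4^{-l}e^{-s}}{1+4^{-l}} .
\]
Hence $s_n=n(\alpha_n(c)-1)$ converges to the minimizer $s_*$ of $L$, and $\Gamma_n(\alpha_n(c))\to L''(s_*)>1/2$. So \eqref{eq:var} fails.

Let $N$ be the number of particles in $D$, which is a function of $G_n$. Under $P_n^{\alpha_n(c)}$ it converges in law to a sum $Y$ of independent Bernoulli variables with odds $4^{-l}e^{-s_*}$. The equation $L'(s_*)=0$ reads $\E Y=(s_*-1)/2$. In the mixture, given the set $S$ of indices with $R_l\ge7/4$,
\[
F=n(\xi_n-c)=2|S|-\frac n2+\frac{Z}{n+s_n},\qquad Z\sim\mathrm{Gamma}\Big(\sum_{l\notin S}(n-l)\Big).
\]
For fixed $S$, the density of this variable converges uniformly to that of $\mathcal N(|S|-\E Y,1/2)$. The densities are uniformly bounded for $S\subset[0,n/2]$, and this inclusion fails with exponentially small probability. The exponentially small errors are negligible in \eqref{eq:ineq}, because $\ell_n=O(n)$. That identity and dominated convergence show that $P_n(N=j\mid\xi_n\le c)$ converges to a constant times
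\[
\mathbb P(Y=j)\,e^{-(j-\E Y)^2}.
\]
Since $Y$ takes every nonnegative integer value with positive probability, this is not the law of $Y$.\qed

\end{document}
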